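\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{proof}{\noindent\emph{Proof} ---}{\nolinebreak\hfill$\blacksquare$\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\title{First integrals for non linear Klein--Gordon equations: the optimal radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Harrivel and H\'elein built first integrals of semilinear Klein--Gordon equations on $\R\times\R^n$ as power series in the Cauchy data, in $H^{s+1}\times H^s$ with $s>n/2$. For a quadratic nonlinearity their series converge, up to time $T$, on a ball of radius of order $1/T$. We find the optimal growth of the coefficients of these series, for all $n\geq1$ and all $s>n/2$. If $n\geq3$, or if $n=2$ and $s>3/2$, the series converge on a fixed ball for all times, and small solutions are global and scatter. In the other cases the radius is at least of order $(\log T)^{-1/2}$, $T^{s-3/2}$ or $T^{-1/4}$. Neither a null condition nor decay of the data is assumed.
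\end{abstract}

Let $m>0$ and let $\varphi$ be a solution of the linear Klein--Gordon equation $\square\varphi+m^2\varphi=0$ on $\R\times\R^n$. The quantity
\[
I^\varphi_t[u]:=\int_{\R^n}\left(u\,\partial_t\varphi-\partial_tu\,\varphi\right)(t,x)\,dx
\]
is conserved when $u$ solves the same equation. In general it is not conserved by the solutions of
\begin{equation}\label{kgnl}
\square u+m^2u+W(u,\nabla u)=0,
\end{equation}
where $\nabla u$ is the space-time gradient and $W$ is real analytic. After a first result of Harrivel \cite{harrivel} on $W=u^2$, Harrivel and H\'elein \cite{HH} showed how to restore the conservation law. Let $s>n/2$, let $[u]_t:=(u,\partial_tu)(t,\cdot)\in H^{s+1}\times H^s$ be the Cauchy data, and let $[\varphi]_0\in H^{-s}\times H^{-s-1}$. They construct continuous symmetric $p$-linear forms $\cF^\varphi_{t,p}$ such that
\begin{equation}\label{series}
\cF^\varphi_t[u]_t:=\sum_{p\geq1}\cF^\varphi_{t,p}[u]_t^{\otimes p}=I^\varphi_0[u].
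\end{equation}
Their theorem requires that a majorant differential equation $\dot z=X(z)$, started at $\|[u]_t\|$, does not blow up before time $t$. If $W$ has a quadratic part, this forces $\|[u]_t\|=O(1/t)$. H\'elein \cite{helein} later treated many other dispersive equations, still on bounded time intervals. He asked whether the construction extends to $t=\pm\infty$ and yields analytic wave and scattering operators.

In this paper we determine how large the data may be. For $T\geq1$ let $a_p(T)$ be the supremum of the multilinear norms of the forms $\cF^\varphi_{t,p}$, over $|t|\leq T$ and over all $\varphi$ for which the linear form $I_0^\varphi$ has norm at most 1. Let $\rho(T)$ be the radius of convergence of $\sum_pa_p(T)z^p$. Set
\[
K(T):=\left\{\begin{array}{ll}
1&\hbox{if }n\geq3,\hbox{ or if }n=2\hbox{ and }s>3/2,\\
(1+\log T)^{1/2}&\hbox{if }n=2\hbox{ and }s=3/2,\\
T^{3/2-s}&\hbox{if }n=2\hbox{ and }1<s<3/2,\\
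T^{\max(1/4,\,3/2-s)}&\hbox{if }n=1.
\end{array}\right.
\]
By a solution we mean a weak solution whose Cauchy data are continuous in time with values in $H^{s+1}\times H^s$.

\begin{theo}\label{main}
Let $n\geq1$ and $s>n/2$. Let $W$ be real analytic near the origin, with $W(0)=0$ and $dW(0)=0$. There are constants $C_0,c_0>0$, depending only on $n,s,m,W$, such that the following holds for every $T\geq1$.
\begin{enumerate}
\item[(i)] For all $p\geq1$, $a_p(T)\leq C_0^pK(T)^{p-1}$. In particular $\rho(T)\geq1/(C_0K(T))$.
\item[(ii)] Cauchy data of norm at most $c_0/K(T)$, given at any one time in $[-T,T]$, generate a unique solution $u$ of (\ref{kgnl}) on $[-T,T]$. For every $\varphi$ and every $|t|\leq T$ the series in (\ref{series}) converges absolutely and (\ref{series}) holds.
\item[(iii)] If $K\equiv1$, these solutions are global, and there are solutions $u_\pm$ of the linear equation such that $\|[u-u_\pm]_t\|\to0$ as $t\to\pm\infty$. The maps $[u]_0\mapsto[u_\pm]_0$ are analytic diffeomorphisms near $0$. There are series $\cF^\varphi_{\pm\infty}$, convergent on a ball independent of $\varphi$, such that $\cF^\varphi_{\pm\infty}[u_\pm]_0=I^\varphi_0[u]$.
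\end{enumerate}
\end{theo}

Part (iii) gives, for small data, the analytic wave and scattering operators asked for in \cite{helein}. Unlike \cite{HH}, we exclude a linear part in $W$. Some such restriction is necessary, since for $W=-2m^2u$ already $a_1(T)$ grows exponentially. Our second result says that $K$ cannot be improved for any pair $(n,s)$.

\begin{theo}\label{sharp}
Let $n\geq1$ and $s>n/2$. There are an entire function $W$, vanishing to second order at $0$, and a constant $C$ such that for all large $T$:
\begin{enumerate}
\item[(i)] $\rho(T)\leq C/K(T)$, if $(n,s)\neq(2,3/2)$;
\item[(ii)] $a_2(T)\geq K(T)/C$, if $(n,s)=(2,3/2)$.
\end{enumerate}
\end{theo}

At the single point $(n,s)=(2,3/2)$ we thus prove that the bound on the coefficients is optimal, but we do not prove that the series diverges beyond the radius $C/K(T)$.\\

Section 1 describes the series and the idea of the proof. Section 2 introduces the function spaces, and Section 3 contains the main multilinear estimate. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5. The last section concerns systems. An estimate on products of linear waves is postponed to the Appendix.\\

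Some comments on earlier work: Theorem \ref{main} bounds from below the lifespan of solutions with data of size $\varepsilon$ and no spatial decay. This question was studied under a null condition by Delort \cite{delort} and by Delort and Fang \cite{DF}. For general quadratic nonlinearities, including quasilinear ones, Hou and Yin \cite{HY} obtained global existence for $n\geq3$ and the lifespan $e^{c/\varepsilon^2}$ for $n=2$, when $s\geq2n+[n/2]+6$. They also indicate the lifespan $c\varepsilon^{-4}$ for $n=1$. Huang, Ifrim and Tataru \cite{HIT} prove the latter for quasilinear equations, with $s\geq21/4$ at least in our notation. Xu and Zhou \cite{XZ} treat quasilinear equations for $n=3$ and $s>5/2$, with compactly supported data. For quadratic nonlinearities \emph{without derivatives}, Schottdorf \cite{schottdorf} proved global existence and scattering for $n\geq2$ at low regularity. Carles and Gallagher \cite{CG} proved the analyticity of the scattering operator for power nonlinearities. For the semilinear equation (\ref{kgnl}), Theorem \ref{main} replaces almost global existence by global existence in dimension 2 as soon as $s>3/2$. It gives global existence for all $s>n/2$ when $n\geq3$, and the lifespan $c\varepsilon^{-4}$ for $s\geq5/4$ when $n=1$. To our knowledge these statements are new.

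The method uses Shatah's normal form \cite{shatah} and the spaces $U^2$, $V^2$ of Koch and Tataru \cite{KT,HHK}, which were applied to Klein--Gordon equations in \cite{schottdorf}. Our norm $Z$ is modelled on the $L^1L^\infty$ norms used by Sterbenz \cite{sterbenz} for the part of a wave which lies away from the characteristic set. The fact that the high frequency factor of a bilinear $L^2$ estimate can be taken in $V^2$ without loss is due to Candy \cite{candy}, see also \cite{CH}. We give a short direct proof of the version that we need.\\

\noindent\textbf{Notations} --- After a dilation we assume that $m=1$. We write $\jp\xi:=\sqrt{1+|\xi|^2}$ and $\|f\|_{H^s}:=\|\jp\xi^s\hat f\|_{L^2}$, the Fourier transform being unitary. The letters $\lambda,\mu,\nu$ denote numbers in $\{1,2,4,\dots\}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set $P_{\leq\lambda}:=\chi(\jp D/\lambda)$, $P_\lambda:=P_{\leq\lambda}-P_{\leq\lambda/2}$ and $v_\lambda:=P_\lambda v$. The kernels of these operators are bounded in $L^1$. A function \emph{has frequency $\lambda$} if its spatial Fourier transform is supported in $\{\lambda/2\leq\jp\xi\leq2\lambda\}$. We write $L^aL^b$ for $L^a_tL^b_x$. The constants implied by $\ls$ never depend on $T$ or on the frequencies.

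\section{A formal description of the series}

\subsection{The coefficients}
Let $H$ be the closed subspace of $L^2(\R^n,\C^{n+2})$ formed by the vectors $(u,u_0,\vec u)$ with $\vec u=\nabla_xu$, and let $H_s:=H\cap H^s$. We identify $[u]_t$ with $v(t):=(u,\partial_tu,\nabla_xu)(t)$. This identifies $H^{s+1}\times H^s$, with its Hilbert norm, isometrically with $H_s$. Put
\[
A(u,u_0,\vec u):=(u_0,\ \mathrm{div}\,\vec u-u,\ \nabla_xu_0),\qquad L:=\partial_t-A,\qquad \mathbf e:=(0,1,0).
\]
Then (\ref{kgnl}) becomes $Lv=-W(v)\mathbf e$. On $H$ we have $1=\Pi_++\Pi_-$ and $A=i\jp D(\Pi_+-\Pi_-)$, where $\Pi_\pm(\xi)$ is the orthogonal projection on the vector $(1,\pm i\jp\xi,i\xi)$. For a scalar function $F$ let
\[
JF(t):=\int_0^te^{(t-t')A}F(t')\mathbf e\,dt'.
\]
Expand $W(v)=\sum_{k\geq2}W_k(v,\dots,v)$, with $W_k$ symmetric and $k$-linear. The sum $|W_k|$ of the moduli of the coefficients of $W_k$ is at most $C^k$. Define $p$-linear functions $v^{(p)}$ of $f_1,\dots,f_p\in H_s$ by $v^{(1)}:=e^{tA}f_1$ and
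\begin{equation}\label{rec}
v^{(p)}:=-\sum_{k=2}^p\ \sum_{p_1+\dots+p_k=p}JW_k\big(v^{(p_1)},\dots,v^{(p_k)}\big),
\end{equation}
the arguments $f_j$ being distributed from left to right. Since $H^s$ is an algebra, $v^{(p)}$ is a continuous multilinear map into $\mathcal C^0([-T,T],H_s)$. Let $\Phi_{t,p}$ be the symmetrization of $v^{(p)}(t)$. These maps are the Taylor coefficients at $0$ of the flow of (\ref{kgnl}). Since (\ref{series}) holds for sufficiently small data and Taylor coefficients are unique, the forms of \cite{HH} are
\begin{equation}\label{ident}
\cF^\varphi_{t,p}=I^\varphi_0\circ\Phi_{-t,p}.
\end{equation}
One may also take (\ref{ident}) as their definition. Every continuous linear form on the real Cauchy data is some $I_0^\varphi$. Hence $a_p(T)$ is the supremum over $|t|\leq T$ of the norms of $\Phi_{t,p}$ on real data.

\subsection{The normal form}
Let $q$ be a bilinear form on $\C^{n+2}$. For $H$-valued functions $v,v'$ with bounded Fourier supports, define the $H$-valued function $B(v,v')$ by
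\[
\widehat{B(v,v')}(\zeta):=(2\pi)^{-n/2}\int b(\xi,\zeta-\xi)\big(\hat v(\xi),\hat v'(\zeta-\xi)\big)\,d\xi,
\]
\[
b(\xi,\eta):=\sum_{\sigma,\sigma'=\pm}\frac{(1,\,i\tau,\,i(\xi+\eta))}{\jp{\xi+\eta}^2-\tau^2}\ q\big(\Pi_\sigma(\xi)\,\cdot\,,\Pi_{\sigma'}(\eta)\,\cdot\,\big),
\qquad\tau:=\sigma\jp\xi+\sigma'\jp\eta.
\]
The denominator does not vanish. Indeed, with $\alpha:=\jp\xi^{-1}$, $\beta:=\jp\eta^{-1}$ and $\kappa:=\sigma\sigma'$, expanding the squares gives
\begin{equation}\label{denom}
\jp{\xi+\eta}^2-\tau^2=-\frac{\kappa\,\delta}{\alpha\beta},\qquad
\delta:=|\alpha\xi-\kappa\beta\eta|^2+\frac{(\alpha+\kappa\beta)^2}2+\frac{\alpha^2+\beta^2}2.
\end{equation}
Since $(i\tau-A(\zeta))(1,i\tau,i\zeta)=(\jp\zeta^2-\tau^2)\mathbf e$, we have
\begin{equation}\label{nf}
LB(v,v')=q(v,v')\mathbf e+B(Lv,v')+B(v,Lv').
\end{equation}

\subsection{Towards the estimates}
This paragraph is heuristic and is not used later. A wave packet of frequency $\nu$, of size $\nu^{-1}\times1\times\dots\times1$ and of unit norm in $H^s$, has amplitude $\nu^{1/2-s}$. It follows a light ray during a time $\nu$. It therefore changes a wave of much higher frequency, travelling on the same ray, by the relative amount $\nu^{3/2-s}$. Packets of all frequencies $\nu\leq T$ can share the ray, which suggests $K^2\approx\sum_{\nu\leq T}\nu^{3-2s}$. In dimension one the cubic self-interaction of a packet of width $T^{1/2}$ adds the term $T^{1/2}$.

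A direct use of (\ref{nf}) seems to require $s>2$, because the low frequency factor $v'$ itself solves a quadratic equation. We shall instead split $v'=r+z$. The part $r$ solves an equation with a good source, and we apply (\ref{nf}) to it. The part $z$ is a sum of products of two waves. It is integrable along light rays, so $q(v,z)$ needs no normal form. The point is that this splitting reproduces itself.

\section{The analytic setting}
In Sections 2 and 3, $T$ is a fixed power of 2, $K:=K(T)$ and $\nu_T:=\min(\nu,T)$. Functions are complex valued and defined on $[0,T]\times\R^n$.

\subsection{Function spaces}
The \emph{profile} of an $H$-valued function $w$ is $\tilde w(t):=e^{-tA}w(t)$. A \emph{step wave} with $N$ steps is a right continuous function $\sum_{k=1}^N1_{I_k}(t)e^{tA}f_k$, where the intervals $I_k$ partition $[0,T]$. It is an \emph{atom} if $\sum\|f_k\|_{L^2}^2\leq1$. A \emph{scalar step wave} is defined in the same way, with scalar $f_k$ and with $e^{tA}$ replaced by one of the two groups $e^{\pm it\jp D}$. If $w$ is a step wave and $\gamma$ is a bounded matrix valued symbol, each component of $\gamma(D)w$ is the sum of two scalar step waves.

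The norm $\|v\|_{U^2}$ is the infimum of $\sum|c_j|$ over all decompositions $v=\sum c_jv^j$ into atoms. The space $V^2$ consists of the right continuous $w$ for which
\[
\|w\|_{V^2}:=\sup_t\|w(t)\|_{L^2}+\sup_{t_0<\dots<t_N}\Big(\sum_k\|\tilde w(t_k)-\tilde w(t_{k-1})\|_{L^2}^2\Big)^{1/2}<\infty.
\]
Bounded scalar Fourier multipliers act on both spaces. We use the following facts from \cite[Section 2]{HHK}.
\begin{description}
\item[(U1)] $\|v\|_{V^2}\ls\|v\|_{U^2}$.
\item[(U2)] If $\|w\|_{V^2}\leq1$, then $w$ is a uniformly convergent sum of step waves $w^j$, $j\geq0$, where $w^j$ has $O(4^j)$ steps and $\|w^j\|_{L^\infty L^2}\ls2^{-j}$.
\item[(U3)] If $\tilde v$ is $\mathcal C^1$, then $\|v\|_{U^2}\ls\|v(0)\|_{L^2}+\sup_{\|w\|_{V^2}\leq1}|\int_0^T(Lv,w)_{L^2}\,dt|$.
\end{description}
If a function has frequency $\lambda$, a sharp projection shows that its atoms, or its pieces $w^j$, may be chosen of frequency $\lambda$.

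We extend profiles by $\tilde w(0)$ for $t<0$ and define the time average
\[
E_\nu w(t):=e^{tA}\,\frac1\nu\int_0^\nu\tilde w(t-\theta)\,d\theta.
\]
Delaying a profile maps atoms to atoms and does not increase the $V^2$ norm, so $E_\nu$ is uniformly bounded on $U^2$ and on $V^2$. Summing over arithmetic progressions of step $\theta$ gives $\int_0^T\|\tilde w(t)-\tilde w(t-\theta)\|_{L^2}^2dt\leq\theta\|w\|_{V^2}^2$. Hence
\begin{equation}\label{avg}
\|w-E_\nu w\|_{L^2L^2}+\nu\|LE_\nu w\|_{L^2L^2}\ls\nu^{1/2}\|w\|_{V^2}.
\end{equation}

For any measurable function $w$ we set
\[
m_\nu(w):=\sup\big\{\|\,|w|\,e^{it\jp D}f\|_{L^2L^2}:\ f\hbox{ scalar, of frequency }\nu,\ \|f\|_{L^2}\leq1\big\}.
\]
This seminorm depends only on $|w|$ and is invariant under space translations. By conjugation it is unchanged if $e^{it\jp D}$ is replaced by $e^{-it\jp D}$. Testing on atoms, we get for $v$ of frequency $\nu$
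\begin{equation}\label{transfer}
\|\,|w|\,|\gamma(D)v|\,\|_{L^2L^2}\ls\|\gamma\|_\infty\,m_\nu(w)\,\|v\|_{U^2}.
\end{equation}
All the information on dispersion that we need is in the next statement, which is proved in the Appendix.

\begin{prop}\label{bil}
There are numbers $M_{\nu,\lambda}$ with
\begin{equation}\label{Msum}
\sup_\lambda\sum_\nu\nu^{-2s}\nu_TM_{\nu,\lambda}^2\ls K^2,
\end{equation}
such that $m_\nu(w)\leq M_{\nu,\lambda}N^{1/4}\|w\|_{L^\infty L^2}$ for every scalar step wave $w$ of frequency $\lambda$ with $N$ steps.
\end{prop}

Since $\sum_j(4^j)^{1/4}2^{-j}<\infty$, it follows from (U2) that for $w$ of frequency $\lambda$
\begin{equation}\label{V2}
m_\nu(\gamma(D)w)\ls\|\gamma\|_\infty M_{\nu,\lambda}\|w\|_{V^2}.
\end{equation}

\begin{defi}
For measurable functions $w,F,z$ we set
\[
\|w\|_Y^2:=\|w\|_{L^\infty L^2}^2+K^{-2}\sum_\nu\nu^{-2s}\nu_T\,m_\nu(w)^2,
\]
\[
\|F\|_{Y'}:=\sup_{\|w\|_Y\leq1}\iint|F||w|,\qquad
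\|z\|_Z:=\sup_{\|w\|_Y,\|w'\|_Y\leq1}\iint|z||w||w'|.
\]
\end{defi}

These norms are monotone in the modulus and invariant under space translations. Hence $P_\lambda$ and $P_{\leq\lambda}$ are uniformly bounded for them. By (\ref{Msum}) and (\ref{V2}),
\begin{equation}\label{VY}
\|w\|_Y\ls\|w\|_{V^2}\quad\hbox{if $w$ has frequency $\lambda$.}
\end{equation}

Let $\cD$ be the space of those $v\in\mathcal C^1([0,T],H)$ whose Fourier support stays in a bounded set. We work in $\cD$, so that Littlewood--Paley sums are finite and the next norms are finite.

\begin{defi}
For $v\in\cD$ we set
\[
\|v\|_S^2:=\sum_\lambda\lambda^{2s}\|v_\lambda\|_{U^2}^2,\qquad
\|v\|_R^2:=\sum_\lambda\lambda^{2s}\big(\|v_\lambda(0)\|_{L^2}+\|Lv_\lambda\|_{Y'}\big)^2,
\]
\[
\|v\|_X:=\inf\big\{\|r\|_R+\|z\|_S+K^{-1}\|z\|_Z:\ v=r+z,\ r,z\in\cD\big\}.
\]
\end{defi}

By (U3) and (\ref{VY}) we have $\|v_\lambda\|_{U^2}\ls\|v_\lambda(0)\|_{L^2}+\|Lv_\lambda\|_{Y'}$. Therefore
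\begin{equation}\label{chain}
\|v\|_{L^\infty H^s}\ls\|v\|_S\ls\|v\|_X\leq\|v\|_R.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_\nu\nu_T^{1/2}m_\nu(w)\|v_\nu\|_{U^2}\leq K\|w\|_Y\|v\|_S.
\end{equation}

\subsection{Estimates for the normal form operator}
Put $\omega_\nu:=\nu^{\max(n,3)/2}$. From the definition of $K$ and from $s>n/2$,
\begin{equation}\label{omega}
\sum_{\nu\leq T}\nu^{-2s}\omega_\nu^2\ls K^2.
\end{equation}

\begin{lemm}\label{Blemma}
Let $\nu\leq\mu$ and let $v,v'$ be $H$-valued, of frequencies $\mu$ and $\nu$ respectively. Then, with constants depending on $q$,
\begin{align}
\iint|B(v,v')||w|&\ls\nu\,m_\nu(w)\|v\|_{L^2L^2}\|v'\|_{U^2},\label{B1}\\
\iint|B(v,v')||w||w'|&\ls\nu\,m_\mu(w)m_\nu(w')\|v\|_{U^2}\|v'\|_{U^2},\label{B2}\\
\|B(v,v')\|_{L^2L^2}&\ls\nu\,M_{\nu,\mu}\|v\|_{U^2}\|v'\|_{U^2},\label{B3}\\
\|B(v,v')\|_{L^\infty L^2}&\ls\omega_\nu\|v\|_{L^\infty L^2}\|v'\|_{L^\infty L^2},\label{B4}\\
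\|B(v,v')\|_{L^1L^2}&\ls\omega_\nu\|v\|_{U^2}\|v'\|_{Y'}.\label{B5}
\end{align}
\end{lemm}
\begin{proof}
We restrict $b$ to $\mu/2\leq\jp\xi\leq2\mu$ and $\nu/2\leq\jp\eta\leq2\nu$, and we first separate its variables. In the notation of (\ref{denom}), consider the vectors $y(\xi):=(\alpha\xi,\alpha/\sqrt2)$ and $y'(\eta):=\kappa(\beta\eta,-\beta/\sqrt2)$ of $\R^{n+1}$. Then $\delta=|y-y'|^2+(\alpha^2+\beta^2)/2$. Let $G$ be the Gaussian probability measure on $\R^{n+1}$ with $\int e^{i\theta\cdot y}dG(\theta)=e^{-|y|^2}$. Writing $1/\delta=\int_0^\infty e^{-\varrho\delta}d\varrho$, we get
\[
\frac{\alpha\beta}\delta=\int_0^\infty\!\!\int\Big(\alpha e^{-\varrho\alpha^2/2}e^{i\sqrt\varrho\,\theta\cdot y(\xi)}\Big)\Big(\beta e^{-\varrho\beta^2/2}e^{-i\sqrt\varrho\,\theta\cdot y'(\eta)}\Big)dG(\theta)\,d\varrho.
\]
The product of the sup norms of the two factors is $\ls(\mu\nu)^{-1}e^{-\varrho/(8\nu^2)}$, whose integral is $O(\nu/\mu)$. The numerator $(1,i\tau,i(\xi+\eta))$ is a function of $\xi$ plus a function of $\eta$, both $O(\mu)$. Thus each component of $B(v,v')$ is an integral of products $\gamma(D)v\cdot\gamma'(D)v'$, and the integral of $\|\gamma\|_\infty\|\gamma'\|_\infty$ is $O(\nu)$. Now (\ref{B1}), (\ref{B2}) and (\ref{B3}) follow from the Cauchy--Schwarz inequality, (\ref{transfer}) and (\ref{V2}).

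Next let $\eta_\perp$ be the component of $\eta$ orthogonal to a line through $0$ and $\xi$. By (\ref{denom}), $\delta\geq\beta^2\jp{\eta_\perp}^2/2$, so $|b|\ls\nu\jp{\eta_\perp}^{-2}$. Setting $b_\zeta(\xi):=b(\xi,\zeta-\xi)$, we deduce
\begin{equation}\label{row}
\sup_\xi\int|b_\zeta(\xi)|^2d\zeta\ls\nu^3\int_{|\eta_\perp|\leq2\nu}\jp{\eta_\perp}^{-4}d\eta_\perp\ls\omega_\nu^2.
\end{equation}
We let $b_\zeta(D)$ act on the first argument and define
\[
\Gamma(t,x):=\Big(\int|b_\zeta(D)v(t,x)|^2d\zeta\Big)^{1/2}.
\]
The value of $\widehat{B(v,v')}$ at $\zeta$ is the value at $\zeta$ of the Fourier transform of the pointwise product $(b_\zeta(D)v)\,v'$. So it is bounded by $C\int|b_\zeta(D)v||v'|dx$, and Minkowski's inequality gives
\begin{equation}\label{mink}
\|B(v,v')(t)\|_{L^2}\ls\int\Gamma(t,x)|v'(t,x)|\,dx.
\end{equation}
By (\ref{row}), $\|\Gamma(t)\|_{L^2}\ls\omega_\nu\|v(t)\|_{L^2}$, which proves (\ref{B4}). If $v=\sum1_{I_k}e^{tA}f_k$ is an atom of frequency $\mu$, Proposition \ref{bil} with $N=1$, used on each step, gives for every $\lambda$
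\[
m_\lambda(\Gamma)^2\leq\int m_\lambda(b_\zeta(D)v)^2d\zeta\ls M_{\lambda,\mu}^2\sum_k\iint|b_\zeta(\xi)|^2|\hat f_k(\xi)|^2d\xi\,d\zeta\ls M_{\lambda,\mu}^2\omega_\nu^2.
\]
Since $\Gamma$ is sublinear in $v$, (\ref{Msum}) yields $\|\Gamma\|_Y\ls\omega_\nu\|v\|_{U^2}$ in general. Integrating (\ref{mink}) in time gives (\ref{B5}).
\end{proof}

\section{Multilinear estimates for the Duhamel operator}

\begin{theo}\label{multi}
There is a constant $C=C(n,s)$ such that, for every $k\geq2$, every $k$-linear form $Q$ on $\C^{n+2}$ and all $v^1,\dots,v^k\in\cD$,
\[
\|JQ(v^1,\dots,v^k)\|_X\leq C^k|Q|\,K^{k-1}\prod_{j=1}^k\|v^j\|_X.
\]
\end{theo}
\begin{proof}
We may assume that $Q$ is a monomial with coefficient 1 and that $\|v^j\|_X<1$. We shall use Young's inequality in the form
\begin{equation}\label{young}
\sum_\lambda\lambda^{2s}\Big(\sum_{\mu\geq\lambda/\ell}\|v_\mu\|_{U^2}\Big)^2\ls\ell^{2s}\|v\|_S^2\qquad(\ell\geq1).
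\end{equation}

\noindent\emph{Step 1} --- The case $k\geq3$. Decompose each factor dyadically. A product contributes to $P_\lambda Q$ only if its largest frequency $\mu$ satisfies $\mu\geq\lambda/(4k)$. Hence
\[
\|P_\lambda Q(v^1,\dots,v^k)\|_{Y'}\ls\sum_{j=1}^k\ \sum_{\mu\geq\lambda/(4k)}\Big\|\,|v^j_\mu|\prod_{i\neq j}\sum_\nu|v^i_\nu|\,\Big\|_{Y'}.
\]
Take for instance $j=1$, and let $\|w\|_Y\leq1$. For $i\geq4$ we use Bernstein's inequality and $s>n/2$, which give $\sum_\nu\|v^i_\nu\|_{L^\infty L^\infty}\ls1$. For the other factors, (\ref{transfer}), (\ref{CS}) and (\ref{VY}) give
\[
\sum_{\nu,\nu'}\iint|v^1_\mu||v^2_\nu||v^3_{\nu'}||w|\leq\sum_\nu\|\,|v^1_\mu||v^2_\nu|\,\|_{L^2L^2}\sum_{\nu'}\|\,|w||v^3_{\nu'}|\,\|_{L^2L^2}\ls K^2\|v^1_\mu\|_{U^2}.
\]
By (\ref{young}), $\|JQ\|_X\leq\|JQ\|_R\leq C^kK^2$. This suffices because $K\geq1$.\\

\noindent\emph{Step 2} --- Decomposition of the quadratic term. Write $q(v,v')$ for $Q(v^1,v^2)$. It is the sum of $\sum_\mu q(v_\mu,P_{\leq\mu}v')$ and $\sum_\mu q(P_{\leq\mu/2}v,v'_\mu)$. We treat the first sum; the second is treated in the same way after exchanging the two factors.

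Choose $v'=r+z$ with $\|r\|_R+\|z\|_S+K^{-1}\|z\|_Z<1$, and let $c_\nu:=\|r_\nu(0)\|_{L^2}+\|Lr_\nu\|_{Y'}$. Then $\|r_\nu\|_{U^2}\ls c_\nu$ and $\sum\nu^{2s}c_\nu^2\leq1$. By (\ref{omega}), (\ref{Msum}) and the definition of $Y$, for all $\lambda$ and all $\|w\|_Y\leq1$,
\begin{equation}\label{sums}
\sum_{\nu\leq T}\big(\omega_\nu+\nu^{1/2}M_{\nu,\lambda}+\nu^{1/2}m_\nu(w)\big)c_\nu\ls K.
\end{equation}
For $\nu\leq\mu_T$ we define
\[
h_{\mu\nu}:=B(E_\nu v_\mu,r_\nu)\in\cD,\qquad g_{\mu\nu}:=B(LE_\nu v_\mu,r_\nu)+B(E_\nu v_\mu,Lr_\nu).
\]
Identity (\ref{nf}) reads
\begin{equation}\label{Lh}
Lh_{\mu\nu}=q(E_\nu v_\mu,r_\nu)\mathbf e+g_{\mu\nu}.
\end{equation}
By (\ref{B1}), (\ref{avg}) and (\ref{B5}), for any $w$,
\begin{equation}\label{g}
\iint|g_{\mu\nu}||w|\ls\big(\nu^{1/2}m_\nu(w)+\omega_\nu\|w\|_{L^\infty L^2}\big)c_\nu\|v_\mu\|_{U^2}.
\end{equation}
From (\ref{Lh}) we get $q(v_\mu,P_{\leq\mu}v')\mathbf e=\sum_{\nu\leq\mu_T}Lh_{\mu\nu}+F_\mu$, where
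\[
F_\mu:=\sum_{T<\nu\leq\mu}q(v_\mu,v'_\nu)\mathbf e+q(v_\mu,P_{\leq\mu_T}z)\mathbf e+\sum_{\nu\leq\mu_T}\big[q(v_\mu-E_\nu v_\mu,r_\nu)\mathbf e-g_{\mu\nu}\big].
\]
Therefore
\[
J\sum_\mu q(v_\mu,P_{\leq\mu}v')=r^*+h,\qquad h:=\sum_\mu\sum_{\nu\leq\mu_T}h_{\mu\nu},
\]
where $r^*\in\cD$ satisfies $Lr^*=\sum_\mu F_\mu$ and $r^*(0)=-h(0)$. It remains to prove
\begin{equation}\label{goal}
\|r^*\|_R\ls K,\qquad\|h\|_Z\ls K^2,\qquad\|h\|_S\ls K.
\end{equation}
Note that $P_\lambda F_\mu$ and $P_\lambda h_{\mu\nu}$ vanish unless $\lambda\leq8\mu$.\\

\noindent\emph{Step 3} --- The estimate of $r^*$. We claim that $\|F_\mu\|_{Y'}\ls K\|v_\mu\|_{U^2}$. Let $\|w\|_Y\leq1$, and pair $|w|$ with the terms of $F_\mu$ in turn. Since $\|v_\mu\|_{L^2L^2}\ls T^{1/2}\|v_\mu\|_{U^2}$, (\ref{transfer}) and (\ref{CS}) bound the first sum by
\[
C\|v_\mu\|_{U^2}\sum_{\nu>T}T^{1/2}m_\nu(w)\|v'_\nu\|_{U^2}\ls K\|v_\mu\|_{U^2}.
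\]
The second term contributes at most $\|v_\mu\|_Y\|P_{\leq\mu_T}z\|_Z\ls K\|v_\mu\|_{U^2}$. By (\ref{avg}) and (\ref{transfer}), the term $q(v_\mu-E_\nu v_\mu,r_\nu)$ contributes at most $C\nu^{1/2}m_\nu(w)c_\nu\|v_\mu\|_{U^2}$. Together with (\ref{g}) and (\ref{sums}), this proves the claim. Moreover (\ref{B4}) and (\ref{sums}) give $\sum_\nu\|h_{\mu\nu}(0)\|_{L^2}\ls K\|v_\mu\|_{U^2}$. The first bound in (\ref{goal}) now follows from (\ref{young}).\\

\noindent\emph{Step 4} --- The estimates of $h$. For $\nu\leq\mu_T$ we have $\nu\leq\mu_T^{1/2}\nu_T^{1/2}$. So, if $\|w\|_Y,\|w'\|_Y\leq1$, then (\ref{B2}), (\ref{CS}) and (\ref{sums}) give
\[
\iint|h||w||w'|\ls\sum_\mu\mu_T^{1/2}m_\mu(w)\|v_\mu\|_{U^2}\sum_{\nu\leq T}\nu^{1/2}m_\nu(w')c_\nu\ls K^2.
\]
This is the second bound in (\ref{goal}). For the third one we apply (U3) to $P_\lambda h_{\mu\nu}$. We have to estimate $\int_0^T(Lh_{\mu\nu},w)_{L^2}dt$ for $w$ of frequency $\lambda$ with $\|w\|_{V^2}\leq1$. Split $w=E_\nu w+(w-E_\nu w)$. The profile of $E_\nu w$ is Lipschitz and $A$ is skew-adjoint, so we may integrate by parts. With (\ref{avg}), (\ref{B4}) and (\ref{B3}) we obtain
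\begin{align*}
\Big|\int_0^T(Lh_{\mu\nu},E_\nu w)_{L^2}dt\Big|&\ls\|h_{\mu\nu}\|_{L^\infty L^2}+\nu^{-1/2}\|h_{\mu\nu}\|_{L^2L^2}\\
&\ls(\omega_\nu+\nu^{1/2}M_{\nu,\mu})c_\nu\|v_\mu\|_{U^2}.
\end{align*}
For the other part we use (\ref{Lh}). By (\ref{transfer}) and (\ref{V2}), the $L^2L^2$ norm of $q(E_\nu v_\mu,r_\nu)$ is $\ls M_{\nu,\mu}c_\nu\|v_\mu\|_{U^2}$, while $\|w-E_\nu w\|_{L^2L^2}\ls\nu^{1/2}$. The term $g_{\mu\nu}$ is controlled by (\ref{g}) and (\ref{V2}), since $w-E_\nu w$ has frequency $\lambda$ and is bounded in $V^2$. Altogether
\[
\|P_\lambda h_{\mu\nu}\|_{U^2}\ls\big(\omega_\nu+\nu^{1/2}M_{\nu,\mu}+\nu^{1/2}M_{\nu,\lambda}\big)c_\nu\|v_\mu\|_{U^2}.
\]
We sum over $\nu$ by (\ref{sums}), and then over $\mu$ and $\lambda$ by (\ref{young}). This completes the proof of (\ref{goal}).
\end{proof}

\section{Conserved quantities}
We now prove Theorem \ref{main}. Since $K$ is nondecreasing and $K(2T)\ls K(T)$, we may take for $T$ a power of 2. Time reversal preserves the class of nonlinearities, so estimates for $t\geq0$ also hold for $t\leq0$.\\

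\noindent\emph{Part (i)} --- Suppose first that $f_1,\dots,f_p$ have bounded Fourier supports. Then all the functions in (\ref{rec}) belong to $\cD$. Choose $C$ such that $\|e^{tA}f\|_X\leq C\|f\|_{H^s}$ and such that, by Theorem \ref{multi}, $JW_k$ has norm at most $C^kK^{k-1}$ for $\|\cdot\|_X$. By the implicit function theorem, the equation
\[
\gamma=Cz+\sum_{k\geq2}C^k\gamma^k
\]
has a solution $\gamma=\sum_{p\geq1}\gamma_pz^p$ which is holomorphic near $0$. Its coefficients obey the recursion which majorizes (\ref{rec}). Since $k-1+\sum_j(p_j-1)=p-1$, induction on $p$ gives
\begin{equation}\label{vp}
\|v^{(p)}\|_X\leq\gamma_pK^{p-1}\prod_j\|f_j\|_{H^s}.
\end{equation}
By (\ref{chain}) and density, there is a constant $C_0$ such that, for all $f_j\in H_s$,
\begin{equation}\label{vp2}
\sup_{|t|\leq T}\|v^{(p)}(t)\|_{H^s}\leq C_0^pK(T)^{p-1}\prod_j\|f_j\|_{H^s}.
\end{equation}
In view of (\ref{ident}), this proves (i).\\

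\noindent\emph{Part (ii)} --- Let $\|f\|_{H^s}\leq c/K(T)$ with $c$ small. By (\ref{vp2}), the series $v(t):=\sum_p\Phi_{t,p}f^{\otimes p}$ converges normally in $\mathcal C^0([-2T,2T],H_s)$, and the sum of the norms of its terms is at most $2C_0\|f\|_{H^s}$. As this is small and $H^s$ is an algebra, the expansion of $W(v)$ converges absolutely. Rearranging it and using (\ref{rec}), we find $v=e^{tA}f-JW(v)$. Thus $v$ solves (\ref{kgnl}), and it is real if $f$ is. It is the only solution with these data, by Gronwall's lemma and continuity in time, because $W$ is Lipschitz on a ball of $H^s$.

Take $c_0:=c/(2C_0)$, where we may assume $C_0\geq1$. By time translation, the data in (ii) generate a solution on $[-T,T]$ with $\|[u]_t\|\leq c/K(T)$ for all $|t|\leq T$. The previous construction, started at time $t$, then gives $[u]_0=\sum_p\Phi_{-t,p}[u]_t^{\otimes p}$. Applying $I_0^\varphi$ yields (\ref{series}).\\

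\noindent\emph{Part (iii)} --- Let $K\equiv1$. The solutions above are then global. For data with bounded Fourier supports, (\ref{vp}), (\ref{chain}) and (U1) show that the profile of $v^{(p)}$ has finite quadratic variation in $H_s$ on $[0,\infty)$, and likewise on $(-\infty,0]$. Hence it has limits as $t\to\pm\infty$. By (\ref{vp2}) and density this remains true for all data, and the limits define $p$-linear maps $\Omega_{\pm,p}$ of norm at most $C_0^p$. By dominated convergence,
\[
e^{-tA}[u]_t\longrightarrow\Omega_\pm[u]_0:=\sum_p\Omega_{\pm,p}[u]_0^{\otimes p}\quad\hbox{in }H_s\hbox{ as }t\to\pm\infty.
\]
This defines $u_\pm$. The maps $\Omega_\pm$ are analytic, and $\Omega_{\pm,1}$ is the identity. By the analytic inverse function theorem, $\Omega_\pm^{-1}$ is given near $0$ by a convergent series. After decreasing $c_0$, we may set $\cF^\varphi_{\pm\infty}:=I^\varphi_0\circ\Omega_\pm^{-1}$.\hfill$\blacksquare$

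\section{Optimality}
We prove Theorem \ref{sharp}. Part (i) rests on the following observation.

\begin{lemm}\label{blow}
Let $W$ be entire. If the real or complex data $f\in H_s$ generate no solution on $[0,T]$, then $\rho(T)\leq2\|f\|_{H^s}$.
\end{lemm}
\begin{proof}
Complexifying a $p$-linear map multiplies its norm by at most $2^p$. So, if $2\|f\|_{H^s}<\rho(T)$, the function $z\mapsto\sum_pz^p\Phi_{t,p}f^{\otimes p}$ is holomorphic near the closed unit disc, with values in $\mathcal C^0([0,T],H_s)$. It satisfies $v=ze^{tA}f-JW(v)$ for small $z$, hence for $z=1$ by analytic continuation.
\end{proof}

\subsection{Blow-up along a light ray}\label{ray}
Let $W=-\psi^2$ with $\psi:=\partial_tu-\partial_1u$, in any dimension. We use a test function argument of a classical kind. Write $x=(x_1,x')$ and $\ell:=1/T$. The equation is
\[
(\partial_t+\partial_1)\psi=\psi^2+\Delta_{x'}u-u.
\]
Take $u(0)=0$ and $\partial_tu(0)=\ell\,\phi(x_1/\ell,x')$, where $\phi\geq0$ is smooth with compact support in $\{x_1<0\}$. These data have norm $O(T^{s-3/2})$.

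Suppose that a solution exists on $[0,T]$. It is real and $\mathcal C^1$. By finite speed of propagation, $u(t)$ has compact support in $\{x_1\leq t\}$. Let
\[
d\pi_t:=c\,\ell^{-1}e^{(x_1-t)/\ell}e^{-\jp{x'}}dx,
\]
with $c=c(n)$ chosen so that this half space has mass 1. Put $F:=\int\psi\,d\pi_t$, $G:=\int|u|\,d\pi_t$ and $E:=\int\psi^2d\pi_t$, so that $E\geq F^2$. The density of $\pi_t$ is annihilated by $\partial_t+\partial_1$, is multiplied by $-2/\ell$ under $\partial_t-\partial_1$, and dominates its own Laplacian in $x'$ up to a constant. Also $(\partial_t-\partial_1)|u|\leq|\psi|$. Hence, for some $C_1=C_1(n)\geq2$ and almost every $t$,
\[
F'\geq E-C_1G,\qquad G'\leq E^{1/2}-2G/\ell.
\]
The Lipschitz function $\Psi:=F-C_1\ell G/2$ thus satisfies $\Psi'\geq E-C_1\ell E^{1/2}/2$. Whenever $\Psi\geq C_1\ell$ we have $E^{1/2}\geq\Psi\geq C_1\ell$, and so $\Psi'\geq\Psi^2/2$. We can choose $\phi$, independently of $T$, such that $\Psi(0)=2C_1\ell$. Then $\Psi$ blows up no later than $1/(C_1\ell)\leq T/2$, a contradiction.

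By Lemma \ref{blow}, $\rho(T)\ls T^{s-3/2}$. Also $\rho(T)\leq\rho(1)\ls1$. This proves Theorem \ref{sharp} (i) except when $n=1$ and $s>5/4$.

\begin{rema}
The data above are real. So, when $K(T)=T^{3/2-s}$ with $s<3/2$, the lifespan $c\,\varepsilon^{-2/(3-2s)}$ given by Theorem \ref{main} for data of size $\varepsilon$ is optimal too. The next example is complex, and says nothing about the lifespan of real solutions.
\end{rema}

\subsection{A complex breather}
Let $n=1$ and $W=\sin u-u$. For small $\beta>0$ and $\omega:=\sqrt{1-\beta^2}$, the sine-Gordon equation in the variables $(t',x')$ has the classical breather solution
\[
u=4\arctan\Theta,\qquad\Theta:=\frac\beta\omega\,\frac{\cos(\omega t')}{\cosh(\beta x')}.
\]
By analytic continuation, every branch of this function solves the equation for complex $(t',x')$ wherever $\Theta\neq\pm i,\infty$. Let $\kappa:=\beta/2$ and $t_1:=\pi/(2\beta\sin\kappa)\leq5\beta^{-2}$. We make the substitution
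\[
t'=(t-t_1)\cos\kappa-ix\sin\kappa,\qquad x'=x\cos\kappa-it\sin\kappa,
\]
which preserves $\square$. At $t=0$, $\Theta$ and each of its derivatives are $O(\beta e^{-\beta|x|/4})$. So the principal branch has Cauchy data of norm $O(\beta^{1/2})$, for every $s$.

On $[0,t_1]\times\R$, the only pole of $\Theta$ is $(t_1,0)$, where $|\Theta|\to\infty$. Moreover $\Theta$ and its derivatives decay exponentially as $|x|\to\infty$, uniformly in $t$. At time $t_1$,
\[
\Theta(t_1,x)=i\,\frac\beta\omega\,\frac{\cosh(\omega x\sin\kappa)}{\sinh(\beta x\cos\kappa)},
\]
which takes the value $i$ for some $x>0$. There is thus a first time $t_*\in(0,t_1]$ at which $\Theta$ takes one of the values $\pm i$. On $[0,t_*)$ the continuation of the principal branch is a solution, and it is unbounded as $t\to t_*$. By uniqueness, these data generate no solution on $[0,t_1]$. With $\beta=(5/T)^{1/2}$, Lemma \ref{blow} gives $\rho(T)\ls T^{-1/4}$ for large $T$. This completes the proof of Theorem \ref{sharp} (i).

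\subsection{The logarithm}
Let $n=2$, $s=3/2$, and take $W$ as in Section \ref{ray}. At the cost of a constant we may use complex data. If $\hat g$ has compact support in $\{\xi_1>0\}$, then $\psi:=e^{-it\jp D}g$ is the image under $\partial_t-\partial_1$ of a linear solution, whose data $f$ satisfy $\|f\|_{H^s}\approx\|g\|_{H^s}$. Let $\psi'$ and $f'$ correspond in the same way to $e^{i\Lambda x_1}g'$, where $\hat g'$ has compact support and $\Lambda$ is large. We have $\Phi_{t,2}(f,f')=J(\psi\psi')(t)$ and $|\Pi_-\mathbf e|=2^{-1/2}$. Hence, for $0\leq t\leq T$,
\[
\Big\|\int_0^te^{it'\jp D}(\psi\psi')(t')\,dt'\Big\|_{H^s}\ls a_2(T)\|g\|_{H^s}\Lambda^s\|g'\|_{L^2}.
\]
Let $e_1:=(1,0)$. As $\Lambda\to\infty$, $\jp{\xi+\Lambda e_1}-\Lambda\to\xi_1$ locally uniformly. So the left hand side, divided by $\Lambda^s$, tends to the $L^2$ norm of $g'(x)\int_0^t\psi(t',x+t'e_1)\,dt'$. The functions $g'$ are dense in $L^2$ and the last integral is continuous in $x$. Therefore
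\[
\Big|\int_0^t\psi(t',t'e_1)\,dt'\Big|\ls a_2(T)\|g\|_{H^s}.
\]
Taking the supremum over $g$, we find, with $\vartheta:=\jp\xi-\xi_1$,
\[
\int_{\xi_1>0}\jp\xi^{-3}\vartheta^{-2}|1-e^{-it\vartheta}|^2d\xi\ls a_2(T)^2.
\]
On the set $\{1\leq\xi_1\leq T/6,\ |\xi_2|\leq1\}$ we have $2/T\leq1/(3\xi_1)\leq\vartheta\leq1/\xi_1$. There the mean of $|1-e^{-it\vartheta}|^2$ over $t\in[0,T]$ is at least 1. Averaging in $t$ gives $a_2(T)^2\gtrsim\log(T/6)$, which is Theorem \ref{sharp} (ii).

\section{Generalization to systems of PDEs}
Theorem \ref{main} remains true when $u$ and $W$ take values in $\R^d$ and all components have the same mass $m>0$. One replaces $H$ by $H^d$, on which $A$ acts diagonally. Each component of $W_k$ is a sum of monomials in the components of its arguments, and the sum of the moduli of the coefficients is at most $C^k$. Theorem \ref{multi} applies to each monomial, and Section 4 is unchanged.

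\appendix
\section{Appendix: products of linear waves}
We prove Proposition \ref{bil}. Let $\tilde P_\nu:=P_{\leq2\nu}-P_{\leq\nu/4}$, which is the identity on functions of frequency $\nu$. We use two classical results. The first is the dispersive estimate \cite{GV,NS}: the kernel of $e^{it\jp D}\tilde P_\nu^2$ is bounded by a constant times
\[
d_\nu(t):=\min\big\{\nu^n,\ \nu^{(n+1)/2}|t|^{-(n-1)/2},\ \nu^{(n+2)/2}|t|^{-n/2}\big\}.
\]
The second is Strichartz's inequality \cite{strichartz} for $n=2$:
\begin{equation}\label{str}
\|e^{it\jp D}f\|_{L^4(\R^{1+2})}\ls\|f\|_{H^{1/2}}.
\end{equation}

\subsection{Two free waves}
\begin{lemm}\label{free}
Let $n\leq2$. Suppose that $\jp\eta\leq4\nu$ on the support of $\hat f$ and that $\jp\xi\geq16\nu$ on the support of $\hat g$. Then
\[
\|e^{it\jp D}f\cdot e^{it\jp D}g\|_{L^2(\R^{1+n})}\ls\nu\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lemm}
\begin{proof}
By Plancherel's theorem and the Cauchy--Schwarz inequality, it suffices to show that, for all $(\tau,\zeta)$,
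\[
\int\delta_0\big(\tau-\jp\eta-\jp{\zeta-\eta}\big)\,d\eta\ls\nu^2,
\]
where $\delta_0$ is the Dirac mass and the integral is restricted to $\jp\eta\leq4\nu$, $\jp{\zeta-\eta}\geq16\nu$. We may assume $\zeta=|\zeta|e_1$. Write $\eta=(\eta_1,\eta')$ and $\xi:=\zeta-\eta$. Then $\xi_1>0$ and $\xi'=-\eta'$, so
\[
1-\frac{\eta_1}{\jp\eta}\geq\frac{\jp{\eta'}^2}{2\jp\eta^2}\geq\frac{\jp{\eta'}^2}{32\nu^2},\qquad
1-\frac{\xi_1}{\jp\xi}\leq\frac{\jp{\eta'}^2}{\jp\xi^2}\leq\frac{\jp{\eta'}^2}{256\nu^2}.
\]
Hence $|\partial_{\eta_1}(\jp\eta+\jp{\zeta-\eta})|\gtrsim\jp{\eta'}^2\nu^{-2}$. The function $\jp\eta+\jp{\zeta-\eta}$ is strictly convex in $\eta_1$, so it takes each value at most twice. Integrating first in $\eta_1$, we get the bound $C\nu^2\int\jp{\eta'}^{-2}d\eta'\ls\nu^2$.
\end{proof}

\subsection{Step waves}
Let $w$ be a scalar step wave of frequency $\lambda$, with steps $I_1,\dots,I_N$ and $\|w\|_{L^\infty L^2}\leq1$. Replacing $w$ by $\bar w$ if necessary, we assume that it is built on $e^{+it\jp D}$. For an interval $I$, define $R_I:L^2(\R^n)\to L^2(I\times\R^n)$ by $R_If:=w\,e^{it\jp D}\tilde P_\nu f$. Then $m_\nu(w)\leq\|R_{[0,T]}\|$. The kernel of $R_IR_{I'}^*$ is bounded by $C|w(t,x)|\,d_\nu(t-t')\,|w(t',x')|$. So $\|R_IR_{I'}^*\|$ is at most a constant times the norm of the operator with kernel $d_\nu(t-t')$ from $L^2(I')$ to $L^2(I)$. In particular
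\begin{equation}\label{TT}
m_\nu(w)^2\ls\int_0^Td_\nu(t)\,dt.
\end{equation}

\noindent\emph{The case $n\geq3$} --- By (\ref{TT}) we can take $M_{\nu,\lambda}^2=C\nu^{n-1}\log(2\nu)$. Then (\ref{Msum}) holds because $s>n/2$.\\

\noindent\emph{The case $n=2$} --- Write $R_k:=R_{I_k}$. We have $\|R_k\|\ls\nu$, by Lemma \ref{free} if $\lambda\geq32\nu$ and by (\ref{str}) otherwise. Since $d_\nu(t)\leq\nu^2/|t|$, bounding an operator norm by a Hilbert--Schmidt norm gives
\[
\|R_kR_l^*\|^2\ls\nu^4\min\Big(1,\int_{I_k}\int_{I_l}\frac{dt\,dt'}{|t-t'|^2}\Big).
\]
Fix $k$ and consider the intervals $I_l$ with $|I_l|\geq|I_k|$. At most three of them, $I_k$ included, are at distance less than $|I_k|$ from $I_k$. For the others, the sum of the double integrals is at most 2. By symmetry, $\sum_{k,l}\|R_kR_l^*\|^2\ls\nu^4N$. The operator $R_{[0,T]}R_{[0,T]}^*$ has the blocks $R_kR_l^*$, so
\[
m_\nu(w)^2\leq\Big(\sum_{k,l}\|R_kR_l^*\|^2\Big)^{1/2}\ls\nu^2N^{1/2}.
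\]
We can thus take $M_{\nu,\lambda}=C\nu$. Since $s>1$,
\[
\sum_\nu\nu^{2-2s}\nu_T\ls\sum_{\nu\leq T}\nu^{3-2s}+T^{3-2s}\ls K^2.
\]

\noindent\emph{The case $n=1$} --- Here $K^2=\max(T^{1/2},T^{3-2s})$, and (\ref{TT}) gives $m_\nu(w)^2\ls\nu(T\nu_T)^{1/2}$. For $\nu>T$ we take $M^2_{\nu,\lambda}=C\nu T$. These frequencies contribute $CT^2\sum_{\nu>T}\nu^{1-2s}\ls T^{3-2s}$ to (\ref{Msum}).

For $\nu\leq T$ and $1/32<\lambda/\nu<32$ we take $M^2_{\nu,\lambda}=C\nu^{3/2}T^{1/2}$. For a given $\lambda$ there are boundedly many such $\nu$, and each contributes $CT^{1/2}\nu^{5/2-2s}\ls K^2$.

For the remaining $\nu\leq T$ we apply Lemma \ref{free} on each step, exchanging the two factors if $\lambda\leq\nu/32$. This gives $m_\nu(w)^2\ls N\nu^2$. The geometric mean of this bound and the previous one is $N^{1/2}\nu^{3/2}T^{1/2}(\nu/T)^{1/4}$. So we can take $M^2_{\nu,\lambda}=C\nu^{3/2}T^{1/2}(\nu/T)^{1/4}$, and these frequencies contribute at most $CK^2\sum_{\nu\leq T}(\nu/T)^{1/4}\ls K^2$. Proposition \ref{bil} is proved.\hfill$\blacksquare$

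\end{document}
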